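\documentclass[reqno]{amsart}
\usepackage{amssymb,url}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Het}{H_{\text{\'et}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{alg}[thm]{Algorithm}
\numberwithin{equation}{section}

\title{Iterated Coleman integration on curves is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Single Coleman integrals on a curve can be computed in time polynomial in $p$, the size of the curve and the precision. We show that this does not extend to the iterated integrals of nonabelian Chabauty, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. For every fixed odd prime $p$, computing one iterated Coleman integral on a hyperelliptic curve with good ordinary reduction is NP-hard under randomized reductions. Under the nonuniform exponential time hypothesis, parallel transport in depth $n$ requires a running time of exponent at least $cn/\log n$.
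\end{abstract}

\maketitle

\section{Introduction}

Coleman's theory of $p$-adic integration \cite{Col82,Col85} assigns a value to $\int_P^Q\omega$ on a curve with good reduction, even when $P$ and $Q$ lie in different residue disks. Invariance under Frobenius takes the place of a path. The same principle defines iterated integrals \cite{Col82,CdS,Bes}
\[
\int_P^Q\omega_1\cdots\omega_n=\int_P^Q\omega_1(R)\int_P^R\omega_2\cdots\omega_n .
\]
Those of length at most $n$ are the coordinates of the depth $n$ unipotent Albanese map in Kim's method for finding rational points \cite{Kim}. The depth used by that method grows with the Mordell--Weil rank. See \cite{BBD,Zeh} for recent work beyond depth two.

Besser and de Jeu \cite{BdJ} showed how to compute $p$-adic polylogarithms. Building on Kedlaya's algorithm \cite{Ked}, Balakrishnan, Bradshaw and Kedlaya \cite{BBK} treated single integrals on hyperelliptic curves. Balakrishnan and Tuitman \cite{BT} treated general curves, in time polynomial in $p$, the degrees of a plane model and the precision, and left the iterated case for later work. Balakrishnan's algorithm for iterated integrals on hyperelliptic curves \cite{Bal} solves a linear system in $(2g)^n$ unknowns, where $g$ is the genus. It does so even if only one integral is wanted.

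It is natural to ask whether this exponential cost can be avoided. Over the complex numbers it can: an integral of length $n$ is an entry of the solution of a differential system of rank $n+1$, which one continues along a path by multiplying matrices of that size. In the present work, we show that continuation along Frobenius is a harder problem. As far as we know, this is the first hardness result for Coleman integration.

Fix an odd prime $p$; implied constants may depend on it. A curve is given by a monic $h\in\ZZ[z]$ that is irreducible modulo $p$, and an equation
\[
X\colon y^2=f(x),
\]
where $f$ is monic of degree $2g+1$ over $\ZZ[z]/(h)$ and squarefree modulo $p$. Put $K=\QQ[z]/(h)$ and $W=\ZZ_p[z]/(h)$. An endpoint in $X(W)$ is given by its $x$-coordinate in $\ZZ[z]/(h)$ and the residue class of its $y$-coordinate, assumed nonzero. Polynomials are written densely and the precision $N$ is written in unary.

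\begin{thm}\label{thm:main}
The following problem is NP-hard under randomized polynomial time reductions. The input consists of a curve $X$ with ordinary reduction, endpoints $P,Q$, rational $1$-forms $\omega_1,\ldots,\omega_n$ over $K$ with no poles in the residue disks of $P$ and $Q$, and an integer $N$ such that $\int_P^Q\omega_1\cdots\omega_n\in p^{-N}W$. The output is this integral modulo $p^N$.
\end{thm}

That is, an oracle for this problem solves every problem in NP in probabilistic polynomial time with bounded error. The condition on $N$ makes the output short, so its length is not the cause of the difficulty.

We deduce Theorem~\ref{thm:main} from a result on differential systems. Let $\Omega$ be a square matrix of $1$-forms over $K$, regular away from $\infty$. We say that it has \emph{depth $n$} if it is block upper triangular with $n+1$ diagonal blocks, all zero. Its \emph{transport} from $P$ to $Q$ is
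\begin{equation}\label{eq:T}
T=1+\int_P^Q\Omega+\int_P^Q\Omega\Omega+\cdots .
\end{equation}

\begin{thm}\label{thm:depth}
Consider the problem of deciding whether $wTv\in W$, given $X,P,Q,\Omega$, an integer row vector $w$ and an integer column vector $v$.
\begin{enumerate}
\item This problem is NP-hard under randomized polynomial time reductions.
\item Assume the nonuniform exponential time hypothesis: for some $\epsilon>0$, the problem $3$-SAT in $m$ variables has no circuits of size $O(2^{\epsilon m})$. Then there is a $c>0$ such that, for each sufficiently large $n$, the problem in depth $n$ cannot be solved in time $O(L^{cn/\log n})$, where $L$ is the length of the input.
\end{enumerate}
\end{thm}

The proofs rest on denominators. These occur when a product of eigenvalues of Frobenius is $1$ modulo $p$. We find curves on which the shortest such product uses each unit eigenvalue exactly once. We then write the walks in a graph as words in the eigenvectors, so that only a Hamiltonian path can produce a denominator. The main point is to prove that it does produce one. For this we express the denominator through Frobenius elements in a nonabelian \'etale cover and apply the Chebotarev density theorem.

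The paper is organized as follows. Section~\ref{sec:coh} sets up the action of Frobenius on unipotent connections over $W$. Section~\ref{sec:int} relates it to Coleman integrals. Section~\ref{sec:den} determines the denominators and constructs the curves. Section~\ref{sec:comp} proves the two theorems and discusses their scope, and Section~\ref{sec:ex} gives a small example.

\section{$p$-adic cohomology}\label{sec:coh}

Let $k=W/p=\FF_q$. We also write $X$ for the smooth projective model over $W$, and $F$ for the $q$-th power Frobenius endomorphism of $X_k$. The curve is covered by the affine opens $Y=\{x\ne\infty\}$ and $Y'=\{x\ne0\}$. The \v{C}ech cocycles $y/x,\ldots,y/x^g$ form a basis of $H^1(X,\cO)$, and $dx/y$ generates the $1$-forms on $Y$.

Let $R$ be $W$ or $k$. By a \emph{connection over $R$} we mean a vector bundle $E$ on $X_R$ with a connection $E\to E\otimes\Omega^1(\infty)$. We denote the hypercohomology of this complex by $\HH^i(E)$. The group $\HH^1(E)$ classifies extensions of $\cO$ by $E$. For the trivial connection we have
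\[
\HH^0(\cO)=R,\qquad \HH^1(\cO)=H\otimes R,\qquad \HH^2(\cO)=0,
\]
where $H=H^1_{\mathrm{dR}}(X/W)$. The module $H$ is an extension of $H^1(X,\cO)$ by $H^0(X,\Omega^1)$.

\begin{defn}
A connection $E$ over $R$ is \emph{unipotent of depth $n$} if it is equipped with a filtration $0=E_{-1}\subseteq E_0\subseteq\cdots\subseteq E_n=E$ by subconnections, such that $E_i/E_{i-1}$ is the trivial connection $V_i\otimes\cO$ for a finite free $R$-module $V_i$. We let $\kappa_i\colon V_i\to V_{i-1}\otimes H$ denote the class of the extension $E_i/E_{i-2}$.
\end{defn}

Unipotent connections are logarithmic crystals, so they have a Frobenius pullback $\phi^*E$. Over $W$ it is obtained by pulling back along local lifts of $F$ and gluing by Taylor series. These series are integral, because two lifts agree modulo $p$ and $p^j/j!\in\ZZ_p$. Over $k$ it is $F^*E$ with its canonical connection. The two constructions are compatible with reduction. For $P\in Y(W)$, Taylor series also identify the fibre $(\phi^*E)_P$ with $E_P$.

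On extension classes, $\phi^*$ induces the crystalline Frobenius $\Phi$, a $W$-linear endomorphism of $H$. Modulo $p$, it kills $H^0(X_k,\Omega^1)$ and acts as $F^*$ on $H^1(X_k,\cO)$.

The next proposition is an integral form of the standard construction of the universal unipotent connection; compare \cite{Kim,AIK,Cha}.

\begin{prop}\label{prop:coef}
Fix $P,Q\in Y(W)$. There is a filtered $W$-module $\cA=\bigcup_n\cA_n$ with $\cA_0=W$ and $\cA_n/\cA_{n-1}=H^{\otimes n}$, and a filtered endomorphism $\phi$ of $\cA$ that acts on $H^{\otimes n}$ as $\Phi^{\otimes n}$. A unipotent connection $E$ of depth $n$ over $R$, together with $v\in E_P$ and $w\in E_Q^\vee$, defines an element $[E,v,w]\in\cA_n\otimes R$. These elements have the following properties.
\begin{enumerate}
\item They are bilinear in $v,w$ and compatible with reduction, and $[\cO,1,1]=1$.
\item For a horizontal map $\alpha\colon E\to E'$, we have $[E,v,w'\alpha]=[E',\alpha v,w']$.
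\item The image of $[E,v,w]$ in $H^{\otimes n}\otimes R$ is $w\kappa_1\cdots\kappa_nv$, where $v$ is projected to $V_n$ and $w$ is restricted to $V_0$.
\item We have $\phi[E,v,w]=[\phi^*E,v,w]$.
\item Every element of $\cA$ has the form $[E,v,w]$. Every function of triples $(E,v,w)$ over $W$ that is bilinear and satisfies (2) comes from a linear map on $\cA$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cF_0=\cO$, and let $\cF_n$ be the tautological extension
\[
0\to\cF_{n-1}\to\cF_n\to\HH^1(\cF_{n-1})\otimes\cO\to0,
\]
whose connecting map is the identity. Since $\HH^2$ vanishes on unipotent connections, the long exact sequence gives three facts: $\HH^0(\cF_n)=W$, the map $\HH^1(\cF_{n-1})\to\HH^1(\cF_n)$ is zero, and $\HH^1(\cF_n)\cong\HH^1(\cF_{n-1})\otimes H$. So the classes $\kappa_i$ are isomorphisms, and we use them to identify $\cF_n/\cF_{n-1}$ with $H^{\otimes n}\otimes\cO$. The vanishing of $\HH^2$ also shows that the construction commutes with reduction.

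Put $\cF=\bigcup_n\cF_n$. Then $\HH^0(\cF_R)=R$ and $\HH^1(\cF_R)=0$, so $\Hom(-,\cF_R)$ is exact on unipotent connections. Choose a linear form $\varepsilon$ on the fibre of $\cF$ at $Q$ that is the identity on $\cF_0$. Composition with $\varepsilon$ gives an isomorphism $\Hom(E,\cF_R)\to E_Q^\vee$ for $E=\cO$, and hence for all unipotent $E$. Let $\alpha_w$ be the map corresponding to $w$. It sends $E_i$ into $\cF_i\otimes R$, by induction on $i$, because the horizontal sections of $(\cF/\cF_{i-1})\otimes R$ lie in $(\cF_i/\cF_{i-1})\otimes R$.

Let $\cA_n$ be the fibre of $\cF_n$ at $P$, and set $[E,v,w]=\alpha_w(v)$. Properties (1) and (2) are immediate, and (3) holds because $\alpha_w$ respects extension classes. For $a\in\cA_n$ we have $a=[\cF_n,a,\varepsilon]$. Applying (2) to $\alpha_w$ then gives (5). In the same way, the map $\phi(a)=[\phi^*\cF_n,a,\varepsilon]$ satisfies (4). It acts on $H^{\otimes n}$ as $\Phi^{\otimes n}$ by (3).
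\end{proof}

\section{Coleman integrals}\label{sec:int}

We use the following properties of iterated integrals.

\begin{thm}[Coleman, Coleman--de Shalit, Besser, Vologodsky]\label{thm:coleman}
\mbox{}
\begin{enumerate}
\item Let $Z$ be the complement of finitely many residue disks. The Coleman functions on $Z$ form a ring that contains the rational functions without poles on $Z$ and the iterated integrals of rational $1$-forms without poles on $Z$. A Coleman function with zero differential is constant. Iterated integrals do not change when $Z$ is made smaller.
\item Let $E$ be a unipotent connection over $W$. Write it on $Y$ as $d-\Omega$ in a basis adapted to the filtration. The map $T_E\colon E_P[1/p]\to E_Q[1/p]$ given by \eqref{eq:T} commutes with horizontal maps, and $T_{\phi^*E}=T_E$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite{Col82,CdS,Bes} for (1). Part (2) says that Coleman integration is transport along the Frobenius invariant path. See \cite{Bes}, and \cite{Vol,Kim} for the formulation with logarithmic connections.
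\end{proof}

By Proposition~\ref{prop:coef}, there is therefore a linear map $I\colon\cA\to W[1/p]$ with
\begin{equation}\label{eq:I}
I[E,v,w]=wT_Ev,\qquad I(1)=1,\qquad I\circ\phi=I.
\end{equation}

We next express a row of the transport by polynomially many iterated integrals of scalar forms. Expanding \eqref{eq:T} would give exponentially many. We use instead the classical factorization of a differential operator by Wronskians.

\begin{prop}\label{prop:words}
Let $\Omega$ be a strictly upper triangular $m\times m$ matrix of $p$-integral $1$-forms on $Y$ over $K$, and let $w=(1,0,\ldots,0)$. In polynomial time one can compute rational $1$-forms $\omega_1,\ldots,\omega_l$ with $l<m$, row vectors $w_0,\ldots,w_l$ of rational functions, a polynomially bounded integer $e\geq 0$, and a nonzero function $D$ on $Y_k$, with the following property. If $D$ does not vanish at the reductions of $P$ and $Q$, then the $\omega_j$ have no poles in their residue disks, the vectors $p^ew_j(P)$ are integral, and
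\begin{equation}\label{eq:words}
wT=\sum_{j=0}^l\Big(\int_P^Q\omega_1\cdots\omega_j\Big)w_j(P).
\end{equation}
If moreover $pT$ is integral, then these integrals lie in $p^{-1-le}W$.
\end{prop}

\begin{proof}
Put $w_0=w$. Suppose that the first nonzero entry of $w_j$ is $1$ and is in position $i_j$. Then $dw_j+w_j\Omega$ vanishes in all positions up to $i_j$. If it is zero, stop and put $l=j$. Otherwise write it as $\omega_{j+1}w_{j+1}$, where the first nonzero entry of $w_{j+1}$ is $1$.

Regard $T$ as a function of its upper endpoint, so that $dT=\Omega T$. Then $d(w_jT)=\omega_{j+1}w_{j+1}T$ for $j<l$, and $d(w_lT)=0$. Integrating these equations in turn, using Theorem~\ref{thm:coleman}(1), gives \eqref{eq:words}.

To bound the sizes, put $u_0=w$ and $u_{j+1}=(du_j+u_j\Omega)/(dx/y)$. These are vectors of $p$-integral regular functions on $Y$, of polynomial degree and bit size. The span of $u_0,\ldots,u_j$ over the function field is that of $w_0,\ldots,w_j$. In it, $w_j$ is the unique vector with entries $0,\ldots,0,1$ in positions $i_0,\ldots,i_j$. By Cramer's rule, the entries of $w_j$ are quotients of minors of the matrix with rows $u_0,\ldots,u_j$, with a common denominator $D_j$. So everything can be computed in polynomial time. Write $\prod_jD_j$ as $p^e$ times a $p$-integral function with nonzero reduction $D$. This gives the assertions about poles and about $w_j(P)$.

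For the last assertion, read \eqref{eq:words} in positions $i_0,\ldots,i_l$. This is a triangular system for the integrals, with ones on the diagonal and coefficients in $p^{-e}W$.
\end{proof}

\section{Denominators}\label{sec:den}

For integers $n\ge2$ and $t\ge1$, we put
\[
s=nt,\qquad g=\binom st,\qquad M=\frac{p^s-1}{p-1},\qquad q=p^{sg^3}.
\]
Note that $n\le s\le g$ and that $k$ contains $\FF=\FF_{p^s}$. We assume that $g$ is large, and $o(1)$ refers to $g\to\infty$. The case $t=1$, in which $n=s=g$, is enough for the NP-hardness results.

\begin{defn}
The curve $X$ is \emph{$(n,t)$-resonant} if $X_k$ is ordinary and the matrix of $F^*$ in some basis of $\Het^1(X_{\bar k},\ZZ/p^2)$ is $\bigwedge^t\gamma$, for a matrix $\gamma\in\GL_s(\ZZ/p^2)$ such that
\begin{enumerate}
\item $\gamma$ modulo $p$ has an eigenvalue $\lambda$ of multiplicative order $M$,
\item $\det\gamma\ne1$ in $\ZZ/p^2$.
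\end{enumerate}
\end{defn}

For such a curve, the eigenvalues of $\gamma$ modulo $p$ are the $\lambda^{p^i}$ with $0\le i<s$. Their product is $\lambda^M=1$, so $\det\gamma\equiv1$ modulo $p$. The unit eigenvalues of $\Phi$ are those of $F^*$ on $\Het^1(X_{\bar k},\ZZ_p)$, and the other $g$ eigenvalues are divisible by $q$. We can thus index the unit eigenvalues by the $t$-element subsets $S$ of $\{0,\ldots,s-1\}$, with
\[
\lambda_S\equiv\lambda^{\sum_{i\in S}p^i}\pmod p .
\]
They are distinct modulo $p$. By Hensel's lemma they lie in $W$ and agree modulo $p^2$ with the eigenvalues of $\bigwedge^t\gamma$. Choose a basis of $H^1(X_k,\cO)$ consisting of corresponding eigenvectors $\xi_S$, and lift it to eigenvectors $\eta_S\in H$.

A \emph{word} is a sequence $\pi=(S_1,\ldots,S_j)$ of such subsets. We write $\lambda_\pi$ for the product of the $\lambda_{S_i}$, and $\xi_\pi$, $\eta_\pi$ for the tensor products of the eigenvectors. A word is a \emph{partition} if it has length $n$ and its sets are disjoint.

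\begin{lem}\label{lem:digits}
A nonempty word $\pi$ of length at most $n$ satisfies $\lambda_\pi\equiv1$ modulo $p$ if and only if it is a partition. In that case $\ord_p(\lambda_\pi-1)=1$.
\end{lem}

\begin{proof}
Let $m_i$ be the number of sets of $\pi$ that contain $i$, so that $0<\sum m_i\le s$. The congruence says that $M$ divides $\sum m_ip^i$. While some $m_i$ is at least $p$, subtract $p$ from it and add $1$ to $m_{i+1}$, with indices modulo $s$. This preserves the divisibility and lowers $\sum m_i$, which stays positive. At the end, the $m_i$ are the digits in base $p$ of $cM$ for some $1\le c\le p-1$. So they all equal $c$, and their sum is $cs$. Hence $c=1$ and no step was taken, which means that $\pi$ is a partition. Conversely, a partition has $\lambda_\pi\equiv\det\gamma$ modulo $p^2$.
\end{proof}

\subsection{A formula for the polar part}

For $a\in\cA_n$ or $a\in\cA_n\otimes k$, we call the image of $a$ in $H^1(X_k,\cO)^{\otimes n}$ its \emph{symbol}. Let $a_\pi\in k$ be the coefficient of $\xi_\pi$ in the symbol.

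\begin{prop}\label{prop:polar}
Let $X$ be $(n,t)$-resonant and fix $P,Q$. There are constants $\rho_\pi\in k$, indexed by the partitions, such that for all $a\in\cA_n$ we have $pI(a)\in W$ and
\[
pI(a)\equiv\sum_\pi a_\pi\rho_\pi\pmod p .
\]
Suppose that $b\in\cA_n\otimes k$ has as its symbol a multiple of $\xi_\pi$, and that $\phi b-b$ is a nonzero element of $\cA_0\otimes k=k$. Then $\rho_\pi\ne0$.
\end{prop}

\begin{proof}
Write $\cA_n=\cA'\oplus\cA''$, where $\phi-1$ is topologically nilpotent on $\cA'$ and invertible on $\cA''$. This decomposition is compatible with the filtration. By Lemma~\ref{lem:digits}, $\cA'$ has a basis consisting of $1$ and of lifts $b_\pi$ of the $\eta_\pi$, where $\pi$ runs over the partitions. Thus
\[
\phi b_\pi=\lambda_\pi b_\pi+r_\pi\qquad\text{with } r_\pi\in W.
\]
By \eqref{eq:I}, the map $I$ vanishes on $\cA''$, and $I(b_\pi)=r_\pi/(1-\lambda_\pi)$. The coordinate of $a$ along $b_\pi$ reduces to $a_\pi$. So the formula holds with $\rho_\pi$ the reduction of $r_\pi\cdot p/(1-\lambda_\pi)$. The second factor is a unit by Lemma~\ref{lem:digits}.

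For the last assertion, $(\phi-1)^2b=0$ shows that $b\in\cA'\otimes k$. Hence $b=\alpha b_\pi+\beta$ with $\alpha,\beta\in k$, and $\phi b-b=\alpha r_\pi$.
\end{proof}

\subsection{Nonvanishing}

We cannot compute all of the exponentially many constants $\rho_\pi$. It will be enough to know that any given one is usually nonzero.

\begin{prop}\label{prop:nonzero}
Let $X$ be $(n,t)$-resonant and let $\pi$ be a partition. Choose the reductions of $P$ and $Q$ independently and uniformly among the points of $Y(k)$ with $y\ne0$. Then $\rho_\pi\ne0$ with probability at least $1-1/p-o(1)$.
\end{prop}

\begin{proof}
Write $\pi=(S_1,\ldots,S_n)$, and let $\mu_i\in\FF^\times$ be the reduction of $\lambda_{S_1}\cdots\lambda_{S_i}$. Then $\mu_0=\mu_n=1$, and by Lemma~\ref{lem:digits} the other $\mu_i$ differ from $1$. Moreover, if $i-j\ge2$, then $\mu_i/\mu_j$ is not the reduction of any $\lambda_S$. Otherwise we could replace $S_{j+1},\ldots,S_i$ by $S$ and get a shorter word with product $1$.

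\emph{Step 1: an \'etale sheaf.} Let $\FF(\mu)$ be the rank one \'etale sheaf on $X_k$, pulled back from $k$, on which geometric Frobenius acts by $\mu$. Artin--Schreier theory \cite{Ser} gives $\Het^2(X_{\bar k},\FF)=0$, and an isomorphism
\begin{equation}\label{eq:AS}
\Het^1(X_{\bar k},\FF)\otimes_\FF\bar k\cong H^1(X_{\bar k},\cO)
\end{equation}
that commutes with $F^*$. Let $\chi_i\in\Het^1(X_{\bar k},\FF)$ be an eigenvector with eigenvalue $\mu_i/\mu_{i-1}$. These eigenvalues are distinct, so the $\chi_i$ are linearly independent.

We construct sheaves $\FF=\cL_0\subset\cL_1\subset\cdots\subset\cL_n=\cL$ on $X_k$ with $\cL_i/\cL_{i-1}=\FF(\mu_i)$, such that $\cL_i/\cL_{i-2}$ has class $\chi_i$ over $\bar k$. By the Hochschild--Serre spectral sequence, $\chi_i$ comes from $\Het^1(X_k,\FF(\mu_{i-1}/\mu_i))$. We must lift this class to $\Het^1(X_k,\cL_{i-1}\otimes\FF(\mu_i^{-1}))$. This is possible if $\Het^2(X_k,\FF(\mu_j/\mu_i))=0$ for all $j\le i-2$. That group is the cokernel of $F^*-\mu_i/\mu_j$ on $\Het^1(X_{\bar k},\FF)$, which is zero by the first paragraph.

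At a point $A\in X(k)$, geometric Frobenius acts on the stalk of $\cL$ by a triangular matrix with diagonal $\mu_0,\ldots,\mu_n$. Its generalized eigenspace for $1$ has dimension two. It has a basis $v_0,v$, where $v_0$ is $1\in\cL_0$ and $v$ lifts $1\in\cL_n/\cL_{n-1}$. Frobenius sends $v$ to $v+c_Av_0$, and $c_A\in\FF$ does not depend on the choice of $v$.

\emph{Step 2: if $c_P\ne c_Q$, then $\rho_\pi\ne0$.} By \'etale descent, $E=\cL\otimes_\FF\cO$ is a vector bundle on $X_k$. Give it the connection for which $\cL$ is horizontal. It is unipotent of depth $n$, since the graded pieces of $\cL$ come from $k$. By \eqref{eq:AS}, its class $\kappa_i$ maps to a multiple of $\xi_{S_i}$. The canonical isomorphism $F^*\cL\cong\cL$ gives a horizontal isomorphism $\theta\colon\phi^*E\to E$, whose fibre at a rational point is geometric Frobenius.

Let $v_0\colon\cO\to E$ and $w_n\colon E\to\cO$ be the first subobject and the last quotient. Choose $v\in E_P$ and $w\in E_Q^\vee$ in the generalized eigenspaces of $\theta$ for $1$, with $w_n(v)=w(v_0)=1$. Then $\theta v=v+c_Pv_0$ and $w\theta^{-1}=w-c_Qw_n$. Proposition~\ref{prop:coef}(2) gives
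\[
[E,v_0,w]=[E,v,w_n]=1,\qquad [E,v_0,w_n]=0 .
\]
So the element $b=[E,v,w]$ satisfies
\[
\phi b=[\phi^*E,v,w]=[E,\theta v,w\theta^{-1}]=b+c_P-c_Q .
\]
Its symbol is a multiple of $\xi_\pi$ by Proposition~\ref{prop:coef}(3), and Proposition~\ref{prop:polar} applies.

\emph{Step 3: the distribution of $c_A$.} Let $G_0$ be the geometric monodromy group of $\cL$. It consists of unipotent upper triangular matrices of size $n+1$ over $\FF$. Their entries just above the diagonal are given by the homomorphisms $\chi_1,\ldots,\chi_n$. By linear independence, the vectors $(\chi_i(\sigma))_i$ with $\sigma\in G_0$ span $\FF^n$.

A commutator $[\sigma_1,[\sigma_2,\ldots,[\sigma_{n-1},\sigma_n]\ldots]]$ differs from the identity only in its upper right entry. This entry is an $\FF$-multilinear function of the vectors $(\chi_i(\sigma_j))_i$, and it is $\pm1$ on the standard basis. So $G_0$ contains an element $\tau\ne1$ that differs from the identity only in its upper right entry.

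The Frobenius elements of rational points lie in one coset of $G_0$ in the arithmetic monodromy group. The recipe in Step 1 defines a conjugation invariant function $c$ on this coset, and multiplication by $\tau$ adds a nonzero constant to $c$. Each value of $c$ is therefore taken on at most a fraction $1/p$ of the coset.

The cover is \'etale, so its genus is at most $g|G_0|$. By the Chebotarev density theorem \cite[Prop.~6.4.8]{FJ}, the Frobenius classes of rational points are equidistributed in the coset with relative error $O(g|G_0|q^{-1/2})$. This is $o(1)$, because $|G_0|\le p^{sn^2}$. Discarding the $O(g)$ Weierstrass points changes nothing. Hence $c_P=c_Q$ with probability at most $1/p+o(1)$.
\end{proof}

\subsection{Finding resonant curves}

\begin{prop}\label{prop:cheb}
Let $G=\GL_g(\ZZ/p^2)$ and let $C\subseteq G$ be a conjugacy class. Consider the monic squarefree $f\in k[x]$ of degree $2g+1$ for which $y^2=f(x)$ is ordinary and $F^*$ acts on $\Het^1(X_{\bar k},\ZZ/p^2)$ with class $C$. Their number is
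\[
(1+o(1))\,\frac{|C|}{|G|}\,q^{2g+1},
\]
uniformly in $C$.
\end{prop}

\begin{proof}
Let $U$ be the open set of polynomials that define smooth ordinary curves. Let $V\to U$ be the $G$-torsor of bases of $\Het^1(X,\ZZ/p^2)$.

We first show that $V$ is geometrically irreducible. Achter and Pries \cite[\S5]{AP} proved that in odd characteristic, the geometric $p$-adic monodromy group of the ordinary locus of the moduli stack of hyperelliptic curves is $\GL_g(\ZZ_p)$. The monodromy on the Weierstrass points is the symmetric group on $2g+2$ letters. For large $g$, the alternating group $A_{2g+2}$ is not a composition factor of $G$. By Goursat's lemma, the joint monodromy group contains $1\times A_{2g+2}$. Since $A_{2g+2}$ is transitive, the monodromy is still all of $G$ after a Weierstrass point has been marked. Finally, $U$ is a torsor over the marked stack under the connected group of substitutions $(x,y)\mapsto(u^2x+b,u^{2g+1}y)$.

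Next we write down equations for $V$. The group $\Het^1(X_{\bar k},\ZZ/p^2)$ consists of the classes in $H^1(X_{\bar k},W_2\cO)$ fixed by the $p$-th power Frobenius \cite{Ser}. Every function on $Y\cap Y'$ splits, monomial by monomial, into a part regular on $Y$, a part regular on $Y'$, and a \emph{middle part} in the span of $y/x,\ldots,y/x^g$. So each class is represented by a unique Witt vector $(u_0,u_1)$ with both components in that span.

To test whether this class is fixed, form the Witt vector $(u_0^p,u_1^p)-(u_0,u_1)$. Require the middle part of its first component to vanish. Subtract the Teichm\"uller lifts of the other two parts, and then require the middle part of the second component to vanish. This gives $2g$ equations of degree $O(1)$ in the coefficients of $f,u_0,u_1$. A set of $g$ fixed classes is a basis, and the curve is ordinary, exactly when their first components are linearly independent. After inverting this determinant and the discriminant of $f$, we see that $V$ is an affine variety defined by $O(g^2)$ equations of degree $O(g)$ in $O(g^2)$ variables.

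Katz \cite{Katz} showed that an affine variety defined by $r$ equations of degree at most $d$ in $m$ variables has compactly supported $\ell$-adic Betti numbers of sum at most $6\cdot2^r(rd+3)^{m+1}$. For $V$ this bound is $B=\exp(O(g^2\log g))$. By the trace formula and Deligne's bounds, each twist of $V$ by an element of $G$ has $q^{2g+1}(1+O(Bq^{-1/2}))$ rational points. The number to be estimated is $|C|/|G|$ times the number of points on one such twist, and $Bq^{-1/2}=o(1)$.
\end{proof}

\begin{prop}\label{prop:find}
For large $g$, there exist $(n,t)$-resonant curves whose description has length $g^{O(1)}$. If $g$ is prime, then a probabilistic algorithm running in time $g^{O(1)}$ outputs a curve that is $(g,1)$-resonant with probability $1-o(1)$.
\end{prop}

\begin{proof}
Let $\lambda\in\FF^\times$ have order $M$. Multiplication by $\lambda$ on $\FF\cong\FF_p^s$ lifts to a matrix $\gamma$ over $\ZZ/p^2$ with $\det\gamma\neq 1$. Apply Proposition~\ref{prop:cheb} to the class of $\bigwedge^t\gamma$, and lift $h$ and $f$ with coefficients in $\{0,\ldots,p-1\}$. This proves the first assertion.

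Now let $t=1$ and let $g>p$ be prime. Construct $k$, choose $f$ at random, and compute the zeta function by Kedlaya's algorithm \cite{Ked}. This takes time polynomial in $g$ and $\log q$. It shows whether the curve is ordinary, and if so it gives the characteristic polynomial of $\gamma$. Accept $f$ if that polynomial is irreducible modulo $p$, and $\det\gamma$ is $1$ modulo $p$ but not modulo $p^2$.

There are $M-1$ elements of norm one in $\FF\setminus\FF_p$, and they have $(M-1)/g$ minimal polynomials. Each of these is the characteristic polynomial of a fraction $1/(p^g-1)$ of $\GL_g(\FF_p)$. A fraction $1-1/p$ of the lifts of each such matrix is accepted. By Proposition~\ref{prop:cheb}, a random $f$ is accepted with probability $\gg1/g$, so $g^2$ trials succeed with probability $1-o(1)$. Moreover, the accepted $\lambda$ is uniformly distributed among the $M-1$ possibilities, up to conjugation and a factor $1+o(1)$.

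We do not test whether $\lambda$ has order $M$. Every prime $\ell$ dividing $M$ is $1$ modulo $g$, and there are at most $g$ such primes because $M<g^g$. So $\lambda$ has smaller order with probability
\[
O\Big(\sum_{\ell\mid M}\frac1\ell\Big)=O\Big(\sum_{j=1}^g\frac1{jg}\Big)=o(1).\qedhere
\]
\end{proof}

\section{Complexity analysis and comparison with known algorithms}\label{sec:comp}

\subsection{The reduction}

Let $\Gamma$ be a directed graph on $\{0,\ldots,s-1\}$. Deciding whether $\Gamma$ has a Hamiltonian path is NP-complete. We can increase $s$ to any larger value without changing the answer: add a directed path of new vertices, and join its last vertex to every old one.

Adjoin a vertex $*$ with an edge to every vertex of $\Gamma$. For a $t$-element set $S$, call $(a,S,b)$ \emph{admissible} if there is a walk $a\to b_1\to\cdots\to b_t=b$ with $\{b_1,\ldots,b_t\}=S$. For $t=1$, this says that $S=\{b\}$ and that $a\to b$ is an edge. The encoding of walks by matrix products with random weights is familiar from algebraic algorithms for path problems, such as \cite{Wil}.

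\begin{alg}[From a graph to a differential system]\label{alg:red}
The input is $\Gamma$ and an $(n,t)$-resonant curve $X$, together with $\lambda$.
\begin{enumerate}
\item \textbf{Eigenvectors.} Compute the $\xi_S$ in the basis $y/x,\ldots,y/x^g$.
\item \textbf{The bundle.} Index rows and columns by $(0,*)$ and by the pairs $(i,b)$ with $1\le i\le n$ and $b\in\Gamma$, in order of increasing $i$. Choose elements $c_{i,S,b}\in k$ independently and uniformly. Let $\Xi$ have the entries
\[
\Xi_{(i-1,a),(i,b)}=\sum_{S\,:\,(a,S,b)\text{ admissible}}c_{i,S,b}\,\xi_S
\]
and zeros elsewhere. Lift their coefficients from $k$ to $\ZZ[z]/(h)$, with digits in $\{0,\ldots,p-1\}$.
\item \textbf{The connection.} Find strictly block upper triangular matrices $\Omega,\Omega'$ with
\begin{equation}\label{eq:glue}
\Omega-\Omega'=d\Xi-\Omega\Xi+\Xi\Omega',
\end{equation}
one block diagonal at a time. At each stage the entries on the right are known, and have the form $(A(x)+B(x)y)\,dx/y$ with Laurent polynomials $A,B$. Assign the terms with nonnegative powers of $x$ to $\Omega$, and the others to $-\Omega'$.
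\item \textbf{The endpoints.} Choose $P,Q$ at random as in Proposition~\ref{prop:nonzero}.
\item \textbf{Output.} Return $X,P,Q,\Omega$, the row vector $w=(1,0,\ldots,0)$, and the sum $v$ of the basis vectors indexed by the $(n,b)$.
\end{enumerate}
\end{alg}

\begin{prop}\label{prop:red}
Algorithm~\ref{alg:red} runs in expected time $g^{O(1)}$, with an exponent independent of $n$ and $t$. The matrix $\Omega$ is regular on $Y$ and has depth $n$, and $pT$ is integral. If $\Gamma$ has no Hamiltonian path, then $wTv\in W$. If it has one, then $wTv\notin W$ with probability at least $2/3-o(1)$.
\end{prop}

\begin{proof}
The matrix of $F^*$ on $H^1(X_k,\cO)$ is a product of $\log_pq$ conjugates of the Hasse--Witt matrix. So Step (1) is linear algebra over $k$. The admissible triples are found by dynamic programming over the subsets of each $S$, and $2^t\le g$. Each of the $n$ stages of Step (3) adds $g^{O(1)}$ to the degrees and the bit sizes. This proves the time bound.

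The entries of $\Omega$ are regular on $Y$. Those of $\Omega'$ are regular on $Y'$, except for the simple pole of $dx/x$ at $\infty$. All of them are $p$-integral, since the only denominator that occurs is $2$. Equation \eqref{eq:glue} says that
\[
\Omega(1+\Xi)=d(1+\Xi)+(1+\Xi)\Omega'.
\]
So the matrix $1+\Xi$ glues $d-\Omega$ and $d-\Omega'$ to a unipotent connection $E$ of depth $n$ over $W$. By \eqref{eq:I} and Proposition~\ref{prop:polar}, the matrix $pT$ is integral.

Up to sign, the images of the classes $\kappa_i$ of $E$ in $H^1(X,\cO)$ are the blocks of $\Xi$. Propositions~\ref{prop:coef}(3) and~\ref{prop:polar} give
\begin{equation}\label{eq:ham}
p\,wTv\equiv\pm\sum\rho_{(S_1,\ldots,S_n)}\prod_{i=1}^nc_{i,S_i,b_i}\pmod p .
\end{equation}
The sum is over the partitions $(S_1,\ldots,S_n)$ and the vertices $b_0=*,b_1,\ldots,b_n$ for which every $(b_{i-1},S_i,b_i)$ is admissible. Such data exist exactly when $\Gamma$ has a Hamiltonian path: concatenate the walks, or cut the path into pieces of $t$ vertices.

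If there is no Hamiltonian path, then the sum is empty. If there is one, fix the partition $\pi$ that it defines. By Proposition~\ref{prop:nonzero}, we have $\rho_\pi\ne0$ with probability at least $2/3-o(1)$. The terms of \eqref{eq:ham} are distinct monomials in the $c_{i,S,b}$, and the constants $\rho$ do not depend on these variables. So in this case the sum is a nonzero polynomial of degree $n$. It vanishes at a random point with probability at most $n/q$, by the Schwartz--Zippel lemma.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
For (1), enlarge $\Gamma$ until its number of vertices is a sufficiently large prime $g$. Find a curve by Proposition~\ref{prop:find}, compute $\lambda$ by factoring over $k$, and run Algorithm~\ref{alg:red} with $n=g$ and $t=1$. Then $wTv\notin W$ with probability at least $2/3-o(1)$ if $\Gamma$ has a Hamiltonian path, and with probability $o(1)$ if it has none. Repetition makes the error small.

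For (2), fix $n$ and suppose that the problem in depth $n$ can be solved in time $O(L^a)$. Enlarge $\Gamma$ by fewer than $n$ vertices so that $s=nt$. An $(n,t)$-resonant curve, together with $\lambda$, depends only on $n$ and $t$ and has a description of length $g^{O(1)}$. We can therefore build it into a circuit. After $O(s^2)$ repetitions of Algorithm~\ref{alg:red}, one choice of random bits works for all graphs on $s$ vertices. Since $g=\binom{nt}{t}\le(3n)^{s/n}$, we obtain circuits for the Hamiltonian path problem of size
\[
O\big(g^{C(a+1)}\big)=O\big(2^{C(a+1)s\log_2(3n)/n}\big),
\]
with $C$ independent of $n$. By the sparsification lemma \cite{IPZ} and the standard linear size reduction from $3$-SAT, the hypothesis gives an $\epsilon'>0$ such that this problem has no circuits of size $O(2^{\epsilon's})$. Hence $a+1\ge\epsilon'n/(C\log_2(3n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
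Proceed as in the proof of Theorem~\ref{thm:depth}(1), and apply Proposition~\ref{prop:words} to $\Omega$. The function $D$ has $g^{O(1)}$ zeros, and $P,Q$ were chosen independently of $\Omega$. So $D$ vanishes at one of their reductions with probability $g^{O(1)}/q=o(1)$. Otherwise, if the curve is resonant, then the integrals $\int_P^Q\omega_1\cdots\omega_j$ with $N=1+le$ are valid inputs of polynomial size. By \eqref{eq:words}, their values modulo $p^N$ determine $wTv$ modulo $W$.
\end{proof}

\subsection{Comparison with known algorithms}

The algorithm of \cite{Bal} works with all $(2g)^n$ words in a basis of cohomology, so its cost grows like $g^{O(n)}$. Under the hypothesis of Theorem~\ref{thm:depth}(2), no method for transport in depth $n$ can lower this exponent by more than a factor of order $\log n$.

The implementation in \cite{BT} separates an expensive precomputation, which depends only on the curve, from a cheap integration step. Our curves depend only on the size of the graph. So even an unlimited precomputation, with output of polynomial length, cannot make the integration step polynomial in the iterated case unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.

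The zeta function of a curve can be computed by a quantum algorithm in time polynomial in $g$ and $\log q$ \cite{KedQ}. By Theorem~\ref{thm:main}, there is no such algorithm for iterated integrals unless $\mathrm{NP}\subseteq\mathrm{BQP}$, even for $p=3$. Point counting is known to be hard for curves given by sparse equations \cite{GKS}, but those curves have exponentially large degree. For our curves, the zeta function and the matrix of Frobenius can be computed in polynomial time.

\begin{rem}
We point out what is not proved here. The hard instances are defined over number fields whose degree is polynomial in the genus, because both uses of the Chebotarev theorem need a large residue field. We do not know whether Theorem~\ref{thm:main} holds for curves and endpoints over $\QQ$, or whether the problem is $\#\mathrm{P}$-hard. The results say nothing about curves of bounded genus, about the dependence on $\log p$ for single integrals, or about whether Kim's method terminates.
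\end{rem}

\section{An example}\label{sec:ex}

The analogue of a resonant curve for $n=1$ is an anomalous elliptic curve, and there the polar part can be checked by hand. Let $p=q=3$, and take
\[
X\colon y^2=x^3+x^2+2,\qquad P=(1,-2),\qquad Q=(1,2).
\]
The reduction has three rational points. So the unit eigenvalue of $\Phi$ is a root of $\lambda^2-\lambda+3$, and $\ord_3(1-\lambda)=1$.

For $\xi=y/x$ we have $d\xi=(x/2-2/x^2)\,dx/y$, so Step (3) of Algorithm~\ref{alg:red} produces the form $x\,dx/2y$. Modulo $3$ we have $\xi^3-\xi=y+2y/x^3$. The \'etale cover attached to $\xi$ is therefore given over $Y$ by $u^3-u=y$, and $c_A=\pm y(A)$. Since $c_P\ne c_Q$, the argument of Section~\ref{sec:den} predicts that $\int_P^Qx\,dx/2y$ has valuation $-1$.

To confirm this, let $Z$ be the odd Coleman primitive of $-x\,dx/2y$. As for the Weierstrass zeta function, $Z(A+B)-Z(A)-Z(B)$ is the slope of the line through $A$ and $B$. The tangent at $Q$ has slope $5/4$, and the line through $Q$ and $2Q$ has slope $61/156$. Hence
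\[
Z(3Q)=3Z(Q)+\frac54+\frac{61}{156}.
\]
The point $3Q$ lies in the residue disk at infinity. Expanding $Z$ there gives $Z(3Q)\equiv-y(3Q)/x(3Q)\equiv61/156$ modulo $3\ZZ_3$. So $Z(Q)\equiv-5/12$ modulo $\ZZ_3$, and
\[
\int_P^Q\frac{x\,dx}{2y}=-2Z(Q)\equiv\frac13\pmod{\ZZ_3}.
\]

\end{document}
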